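# Random monotone factorisations of the cycle in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellin found the scaling limit of the chord process of a uniform decreasing factorisation of the $n$-cycle into $n-1$ transpositions. We determine the limit for $n-1+2g$ transpositions, in both the decreasing and the increasing order, for every growth rate of the genus $g=g_n$. In fixed genus both processes converge in the Skorokhod $J_1$ topology to Brownian limits. For $g=0$ this disproves Bellin's conjecture that the increasing process has no $J_1$ limit. When $g_n\to\infty$ the limits are deterministic and explicit.

## 1. Results

Permutations are composed from right to left, and $c=(1\,2\cdots n)$. A *factorisation of genus $g$* is a sequence of $r=n-1+2g$ transpositions $\tau_i=(a_i\,b_i)$, $a_i<b_i$, with $\tau_r\cdots\tau_1=c$. We call $a_i$ the *pivot* of $\tau_i$. The factorisation is *decreasing* if $a_1\ge\dots\ge a_r$ and *increasing* if $a_1\le\dots\le a_r$.

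Let $\Delta=\{(u,v):0\le u\le v\le1\}$. For $A\subset\Delta$, let
$$\operatorname{ch}(A)=\{1\}\cup\bigcup_{(u,v)\in A}\big[e^{-2\pi iu},e^{-2\pi iv}\big],$$
a union of chords of the closed unit disc $\mathbb D$. A factorisation has a *point set*, a *chord process* and a *profile*, defined for $s,t\in[0,1]$ by
$$K_n=\{(\tfrac{a_i}n,\tfrac{b_i}n):i\le r\},\qquad L^n_t=\operatorname{ch}\{(\tfrac{a_i}n,\tfrac{b_i}n):i\le (r+1)t\},\qquad R_n(s)=\#\{i:a_i>(1-s)n\}.$$
Superscripts $\downarrow,\uparrow$ refer to a uniform decreasing or increasing factorisation of genus $g$. The profile has the same law in both cases (Lemma 3). Compact sets carry the Hausdorff distance $d_H$. For compact $K\subset\Delta$, put
$$L_t^\downarrow(K)=\operatorname{ch}(K\cap\{u\ge1-t\}),\qquad L_t^\uparrow(K)=\operatorname{ch}(K\cap\{u\le t\}).$$

Let $\mathbf e$ be the normalised Brownian excursion, and write $s\sim t$ if $\mathbf e(s)=\mathbf e(t)=\min_{[s\wedge t,s\vee t]}\mathbf e$. The *swap* at $p_1<p_2<p_3$ is the piecewise translation of $[0,1]$ that exchanges $(p_1,p_2]$ and $(p_2,p_3]$. Let $\Psi=\psi_g\circ\dots\circ\psi_1$, where each $\psi_h$ is the swap at three uniform points, all independent of each other and of $\mathbf e$. Define
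$$\widehat{\mathcal K}_g=\overline{\{(\Psi(s),\Psi(t)):s\sim t\}},\qquad \mathcal K_g=\widehat{\mathcal K}_g\cap\Delta .$$
Then $\operatorname{ch}(\mathcal K_0)$ is Aldous's Brownian triangulation [1]. The swap construction of $\operatorname{ch}(\mathcal K_g)$ is due to Féray, Louf and Thévenin [8].

### Previous results

Bellin [3, Theorem 4] proved that $L^{n,\downarrow}\to L^\downarrow(\mathcal K_0)$ in distribution for $J_1$ when $g=0$. He conjectured [3, §3.1] that $L^{n,\uparrow}$ has no $J_1$ limit.

For factorisations with no monotonicity constraint, the limit was found by Féray–Kortchemski [7] and Thévenin [15] in genus $0$, and by Féray–Louf–Thévenin [8] in fixed genus. The last paper also shows that $\operatorname{ch}(\mathcal K_g)\to\mathbb D$ as $g\to\infty$, which concerns the iterated limit with $n\to\infty$ first.

Monotone factorisations of genus $g$ were counted exactly by Matsumoto and Novak [13], and asymptotically for arbitrary $g_n$ by Barazer and Louf [2]. To my knowledge, no scaling limit was known for monotone factorisations of positive genus, or for either chord process when $g$ grows with $n$.

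### New results

**Theorem 1 (fixed genus).** Fix $g\ge0$. The two factorisations can be coupled so that
$$\big(K_n^\downarrow,K_n^\uparrow,L^{n,\downarrow},L^{n,\uparrow}\big)\longrightarrow\big(\mathcal K_g,\mathcal K_g,L^\downarrow(\mathcal K_g),L^\uparrow(\mathcal K_g)\big)$$
in distribution, each process carrying the $J_1$ topology.

For $g=0$, the third coordinate is Bellin's theorem and the fourth disproves his conjecture.

Put $F_0(s)=s$. For $0<\theta<\infty$, define $\alpha\in(0,1)$ and an increasing homeomorphism $F_\theta$ of $[0,1]$ by
$$\theta=\frac{\operatorname{artanh}\alpha}{\alpha}-1,\qquad F_\theta(s)=\frac1{1+2\theta}\left(\frac1\alpha\log\frac{1+\alpha}{1+\alpha-2\alpha s}-s\right).$$
The same parametrisation of $\theta$ occurs in [2]. Let $\operatorname{Seg}(s)=L_s^\downarrow(\Delta)$, the convex hull of the arc $\{e^{-2\pi iu}:1-s\le u\le1\}$.

**Theorem 2 (growing genus).** Let $g=g_n\to\infty$ at any rate. All limits below are in probability.

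**(a)** $K_n^\downarrow\to\Delta$ and $K_n^\uparrow\to\Delta$.

**(b)** If $g/n\to\theta\in[0,\infty)$, then $R_n/r\to F_\theta$ uniformly and
$$\sup_{0\le t\le1}d_H\big(L_t^{n,\downarrow},\operatorname{Seg}(F_\theta^{-1}(t))\big)\to0 .$$
Moreover $L_t^{n,\uparrow}\to\mathbb D$ for every $t>0$.

**(c)** If $g/n\to\infty$, then $R_n(s)/r\to0$ for every $s<1$, and both $L_t^{n,\downarrow}$ and $L_t^{n,\uparrow}$ tend to $\mathbb D$ for every $t>0$.

Every genus sequence has a subsequence covered by Theorem 1, 2(b) or 2(c). When the disc fills instantly there is no $J_1$ limit, because $L_0^n=\{1\}$.

The main tools are an exact formula for the first transpositions at each pivot (Lemma 5), an asymptotically surjective injection from decorated one-face maps (Lemma 7), and a two-sided inequality for the Weingarten function (Lemma 10).

## 2. Preliminaries

Let $\kappa_\ell=\frac1\ell\binom{2\ell-2}{\ell-1}$. These Catalan numbers satisfy
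$$\kappa_\ell\asymp4^\ell\ell^{-3/2},\qquad\kappa_{\ell+1}\le4\kappa_\ell,\qquad\sum_{0<j<\ell}\kappa_j\kappa_{\ell-j}=\kappa_\ell\ \ (\ell\ge2),\qquad\sum_{\ell\ge1}\kappa_\ell z^\ell=\frac{1-\sqrt{1-4z}}2.$$
By [13], the number of decreasing factorisations of genus $g$ of any $n$-cycle is
$$M_g(n)=\kappa_n\,h_g\big(1^2,2^2,\dots,(n-1)^2\big),\tag{1}$$
where $h_g$ is the complete homogeneous symmetric polynomial.

We write a decreasing factorisation of any permutation as a product $w_1w_2\cdots w_{n-1}$. The *block* $w_a$ is a possibly empty word, of length $|w_a|$, in the letters $(a\,b)$ with $b>a$. Put $\pi_a=w_{a+1}\cdots w_{n-1}$; this permutation fixes $1,\dots,a$.

**Lemma 3.** Let $w'_a$ be obtained from $w_a$ by replacing each letter $(a\,b)$ by $(a\ \pi_a^{-1}(b))$. Then $w_1\cdots w_{n-1}\mapsto w'_{n-1}\cdots w'_1$ is a bijection from decreasing to increasing factorisations of $c$, and it preserves all block lengths.

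*Proof.* We have $\pi_{a-1}=w_a\pi_a=\pi_aw'_a$, so $\pi_a=w'_{n-1}\cdots w'_{a+1}$ for all $a\ge0$. Thus the new product is $c$. The new factorisation also determines every $\pi_a$, hence every $w_a$, and this recipe defines the inverse map. ∎

This is the coupling in Theorem 1.

Call $(u,v)\in K$ *right-approachable* if it is a limit of points $(u',v')\in K$ with $u'>u$. Define *left-approachable* in the same way with $u'<u$.

**Lemma 4.** Consider deterministic factorisations with $K_n\to K$ and $R_n/r\to F$ uniformly, where $F$ is an increasing homeomorphism of $[0,1]$.

1. Suppose they are decreasing. Suppose that for each $u\in(0,1)$ at most one point $(u,v)\in K$ fails to be right-approachable, and that none fails for $u=0$. Then $L^n\to(L^\downarrow_{F^{-1}(t)}(K))_t$ for $J_1$.
2. Suppose they are increasing, $F(s)=s$, and $K\cap\{u=0\}\subset\{(0,0),(0,1)\}$. Suppose that for each $u\in(0,1)$ at most one point $(u,v)\in K$ fails to be left-approachable. Then $L^n\to L^\uparrow(K)$ for $J_1$.

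*Proof.* In case 1, let $X$ be the proposed limit. It is nondecreasing, càdlàg by compactness of $K$, and continuous at $1$. Extend all processes as constants after time $1$ and set $X_{0-}=X_0=\{1\}$.

Convergence of the profile gives $a_i/n=1-F^{-1}(i/r)+o(1)$, uniformly in $i$. Let $t_n\to t\le1$ and $u=1-F^{-1}(t)$. Let $A$ be any subsequential limit of the sets $\{(1,1)\}\cup\{(a_i/n,b_i/n):i\le(r+1)t_n\}$. Then
$$\overline{K\cap\{u'>u\}}\ \subset\ A\ \subset\ (K\cap\{u'\ge u\})\cup\{(1,1)\}.$$
Apart from $(1,1)$, whose chord is $\{1\}$, the outer sets differ by at most one point. Since $\operatorname{ch}$ is continuous, every limit point of $L^n_{t_n}$ is $X_{t-}$ or $X_t$.

By monotonicity, if $L^n_{t_n}\to X_t$, then the same holds along any $s_n\to t$ with $s_n\ge t_n$. If $L^n_{t_n}\to X_{t-}$, then the same holds along any $s_n\to t$ with $s_n\le t_n$. These three properties are the criterion for $J_1$ convergence in [6, Chapter 3, Proposition 6.5]. Continuity at $1$ allows restriction to $[0,1]$.

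Case 2 is identical, with $a_i/n=i/r+o(1)$ and the inequalities on $u'$ reversed. The points of $K$ with $u\in\{0,1\}$ contribute only the chord $\{1\}$. ∎

## 3. The prefix formula and sublinear genus

Let $J_a=\sum_{b>a}(a\,b)$ in the group algebra of $S_n$. These are the Jucys–Murphy elements with labels reversed. The generating series, by length, of the decreasing factorisations of $\sigma$ is
$$W(\sigma)=[\sigma]\prod_a(1-xJ_a)^{-1}.$$
By Jucys [10], the $J_a$ commute, and their joint eigenvalues in the irreducible representation $\lambda$ are lists of the contents $\operatorname{ct}(\square)$ of the boxes of $\lambda$. Therefore
$$W(\sigma)=\sum_{\lambda\vdash n}\frac{\dim\lambda}{n!}\chi^\lambda(\sigma)\prod_{\square\in\lambda}\frac1{1-x\operatorname{ct}(\square)}.\tag{2}$$
In particular $W$ depends only on the cycle type. Up to normalisation it is the unitary Weingarten function [13]. By (1), its value on an $\ell$-cycle of $S_\ell$ is
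$$\omega(\ell)=\kappa_\ell\,x^{\ell-1}\prod_{j<\ell}(1-j^2x^2)^{-1}.$$

Suppose that $\sigma$ is the disjoint union of permutations $\sigma'$ and $\sigma''$ of complementary sets. Merging their factorisations by order of pivots is injective, so
$$W(\sigma)\ge W(\sigma')W(\sigma'')\quad\text{coefficientwise.}\tag{3}$$

**Lemma 5 (prefix formula).** For each $a$, let $v_a$ be a possibly empty word in the letters of pivot $a$, and let $v=v_1\cdots v_{n-1}$. The decreasing factorisations of $\zeta$ in which every $w_a$ begins on the left with $v_a$ have generating series $x^{|v|}W(v^{-1}\zeta)$.

*Proof.* The series is $x^{|v|}[\zeta]\prod_av_a(1-xJ_a)^{-1}$, with $a$ increasing from left to right. The element $J_a$ commutes with every permutation of $\{a+1,\dots,n\}$, hence with $v_{a'}$ for $a'>a$. Move all the factors $(1-xJ_a)^{-1}$ to the right. ∎

We shall use prefixes of the following form. For distinct $d_1,\dots,d_j>a$ and $d_0=a$, take
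$$v_a=(a\,d_j)\cdots(a\,d_1),\qquad\text{so that}\qquad v_a^{-1}(d_i)=d_{i-1}.\tag{4}$$
Suppose the different $v_a$ have disjoint supports, $d_{i-1}<d_i$, and $v$ moves no point strictly between $d_{i-1}$ and $d_i$. Then $\{d_{i-1},\dots,d_i-1\}$ is a cycle of $v^{-1}c$.

**Proposition 6.** If $g=o(n)$, then $\sup_s|R_n(s)/r-s|\to0$ in probability.

*Proof.* Evaluate symmetric polynomials at $1^2,\dots,(m-1)^2$. Newton's identity gives $gh_g\ge h_1h_{g-1}\ge\frac13(m-1)^3h_{g-1}$. Removing the last variable changes $h_g$ into $h_g-(m-1)^2h_{g-1}$. Hence
$$\frac{M_g(m-1)}{M_g(m)}\ge\frac14\Big(1-\frac{3g}{m-1}\Big).\tag{5}$$

Fix $T$, and let $1\le j\le T$ and $a\le n-T^2$. Use (4) with increments $\ell_i=d_i-d_{i-1}\in\{1,\dots,T\}$. The cycles of $v_a^{-1}c$ have lengths $\ell_1,\dots,\ell_j$ and $n-\sum\ell_i$. By (3), this permutation has at least $M_g(n-\sum\ell_i)\prod\kappa_{\ell_i}$ decreasing factorisations of length $r-j$. Lemma 5 and (5) now give, uniformly in $a$,
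$$\mathbb P(|w_a|\ge j)\ge(1-o(1))\Big(\sum_{\ell\le T}\kappa_\ell4^{-\ell}\Big)^j.$$
The inner sum tends to $1/2$ as $T\to\infty$. Summing over $j$ and $a$ gives $\liminf\mathbb E R_n(s)/n\ge s$.

For $k<n$, the product $w_1\cdots w_k=c\pi_k^{-1}$ sends $y$ to $y+1$ for all $y\le k$. It has a cycle of length at least $k+1$, so it needs at least $k$ letters. Hence $R_n(s)\le sn+2g$ always. The two bounds imply $R_n(s)/n\to s$ in $L^1$. Monotonicity in $s$ gives uniformity. ∎

## 4. Fixed genus

### 4.1 From one-face maps to factorisations

A rooted one-face map with $m$ edges is a pairing of the sides $1,\dots,2m$ of a polygon, glued orientably. In genus $g$ it has $m+1-2g$ vertices. Corner $i$ lies between sides $i$ and $i+1$, and corners $0$ and $2m$ coincide. The *tour* visits the sides and corners in order, starting from corner $0$. Around its vertex, corner $i$ comes after the edge of side $i$ and before the edge of side $i+1$.

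We use the standard encoding of factorisations by such maps; see [8, §2]. Take a loopless one-face map with one marked corner per vertex, including corner $0$. Label the vertices $1,\dots,n$ in the order of their marked corners. Suppose the edges are numbered so that the numbers increase around each vertex, starting from its marked corner. Then the edges, read as transpositions, form a factorisation of $c$, and this factorisation determines the marked map. Indeed, place a token $y$ on each vertex $y$ and let $\tau_1,\tau_2,\dots$ exchange tokens. Token $y$ follows the tour from the marked corner of $y$ to the next marked corner.

Call an edge *special* if its first traversal ends at a vertex already visited. Each non-root vertex is discovered by the first traversal of exactly one edge. So a map of genus $g$ has exactly $2g$ special edges.

**Lemma 7.** There is an injection into the decreasing factorisations of $c$ of genus $g$ from the following objects: a one-face map $D$ of genus $g$, together with a plane tree $T_e$ for each special edge $e$, having $n-1$ edges in total.

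*Proof.* Mark the first corner of each vertex of $D$. Subdivide each special edge $e$ by a new vertex $b_e$. Of the two halves of $e$, call *late* the one whose old endpoint is discovered first. If $e$ is a loop, call late the half that comes second around the old vertex, starting from its marked corner.

Mark the corner of $b_e$ entered through the late half, and graft $T_e$ immediately after this mark. Mark the first corners of the other vertices of $T_e$. The resulting map $\widetilde D$ is loopless and has $n$ vertices and $r$ edges. Label its vertices in the order of their marks. Order its edges by decreasing pivot, breaking ties by their order around the pivot.

Both endpoints of $e$ are visited before the tour first reaches $b_e$. So the pivots of the two halves of $e$ are their old endpoints, and the late half is the later of the two in the edge order. We check that the order increases around every vertex.

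- Around $b_e$ we see the edges of $T_e$ at $b_e$, which have pivot $b_e$, then the early half, then the late half.
- Around any other non-root vertex $y$, the last edge is the one through which $y$ was discovered, and its pivot is smaller than $y$. Every other edge at $y$ either discovers its other endpoint or leads to some $b_e$, so it has pivot $y$.
- Around the root, all edges have pivot $1$.

We therefore obtain a decreasing factorisation. It determines $\widetilde D$, in which the $b_e$ are exactly the vertices with two edges to smaller labels. Hence it determines $D$ and the trees. ∎

The number of genus $g$ one-face maps with $m$ edges satisfies
$$\varepsilon_g(m)\sim\kappa_{m+1}\frac{m^{3g}}{12^g\,g!}\tag{6}$$
by [16]; see also [4, eq. (1)]. By (1), $M_g(n)\sim\kappa_n(n^3/3)^g/g!\sim4^g\varepsilon_g(n-1)$.

Let $C(z)=\sum_{j\ge0}\kappa_{j+1}z^j$. The proportion of factorisations obtained in Lemma 7 with at most $k$ edges in the trees tends to
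$$4^{-g}\sum_{j\le k}4^{-j}[z^j]C(z)^{2g}.$$
This tends to $1$ as $k\to\infty$, because $C(1/4)=2$. To prove convergence of the point sets we may therefore **fix the trees and take $D$ uniform, with $m=n-O(1)$ edges.**

### 4.2 Properties of the limit

We use standard facts about $\mathbf e$. Almost surely it is positive on $(0,1)$, nowhere monotone, and has distinct values at distinct local minima. In particular the classes of $\sim$ have at most three points. Each fixed time in $(0,1)$ is almost surely alone in its class.

Call $(s,t)$ an *excursion interval* if $s<t$ and $\mathbf e>\mathbf e(s)=\mathbf e(t)$ on $(s,t)$. Taking components of $\{\mathbf e>h\}$ and letting $h$ tend to the relevant height gives two approximations.

- **(In)** Each excursion interval is a limit of excursion intervals whose endpoints lie strictly inside it.
- **(Out)** The convex hull of each class in $(0,1)$ is a limit of excursion intervals whose endpoints lie strictly outside it.

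The map $\Psi$ cuts $[0,1]$ at $3g$ *cut points*, namely the preimages of the $h$-th triple under $\psi_{h-1}\circ\dots\circ\psi_1$, and rearranges the pieces. It is the identity near $0$ and $1$. Swaps preserve Lebesgue measure, so the cut points are almost surely distinct and alone in their classes.

The rearranged pieces meet at $3g$ *junctions*. The cut points $U_1,U_2,U_3$ of one swap give the three junctions
$$\Psi(U_1-)=\Psi(U_2+),\qquad\Psi(U_2-)=\Psi(U_3+),\qquad\Psi(U_3-)=\Psi(U_1+).\tag{7}$$
Since $\sim$ is closed, (Out) gives
$$\widehat{\mathcal K}_g=\{(\Psi(s),\Psi(t)):s\sim t\text{ not cut points}\}\ \cup\bigcup_{U\text{ cut point}}\{\Psi(U-),\Psi(U+)\}^2.\tag{8}$$
Thus $\widehat{\mathcal K}_g$ contains the diagonal and every pair of junctions from the same swap. Also by (Out), the pairs $(\Psi(s),\Psi(t))$ coming from excursion intervals, together with their reflections, are dense in $\widehat{\mathcal K}_g$.

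**Lemma 8.** Almost surely, $\mathcal K_g$ satisfies the conditions on $K$ in both parts of Lemma 4.

*Proof.* The points with $u=0$ are $(0,0)$ and $(0,1)$. The first is right-approachable along the diagonal, and the second by (In).

Let $0<u<1$. The point $(u,u)$ is approachable from both sides. By (8), at most two values $v\ne u$ have $(u,v)\in\widehat{\mathcal K}_g$. It suffices to show that when there are two such points, one is left-approachable and the other is right-approachable.

If $u$ is a junction, write $u=\Psi(U-)=\Psi(U')$ with $\Psi(U')$ understood as the right limit $\Psi(U'+)$. Applying (Out) to $U$ approaches one point from the left. Applying it to $U'$ approaches the other from the right.

Otherwise $u=\Psi(s_i)$ for a class $s_1<s_2<s_3$. Apply (In) to $(s_1,s_2)$ and $(s_2,s_3)$, and apply (Out) to $[s_1,s_3]$. At each $s_i$, one of the two incident pairs is approached from the left and the other from the right. The map $\Psi$ is a translation near each $s_i$, so it preserves this property. ∎

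### 4.3 Convergence of the point sets

We use Chapuy's gluing operation [4, Lemmas 1 and 3, Proposition 1]. Choose three vertices in a one-face map of genus $h-1$, and exchange the two blocks of sides between their first corners. The result is a one-face map of genus $h$, in which these three vertices are merged and the others are unchanged. Each map of genus $h$ arises from at most $2h$ such choices.

By (6), the total number of choices is $(1+o(1))\,2h\,\varepsilon_h(m)$. A uniform choice therefore gives a law with density at most $1+o(1)$ with respect to the uniform law. Start from a uniform plane tree $D_0$ and apply the operation $g$ times with uniform triples, obtaining $D_1,\dots,D_g$. Then $D_g$ is within $o(1)$ of uniform in total variation, and we may take $D=D_g$.

**Proposition 9.** Under the coupling of Lemma 3, $(K_n^\downarrow,K_n^\uparrow)\to(\mathcal K_g,\mathcal K_g)$ in distribution.

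*Proof.* **Labels and positions.** Give corner $i$ the *position* $i/2m$. The contour function of $D_0$, divided by $\sqrt{2m}$, converges in distribution to $\mathbf e$ for the uniform norm [11].

Let $H(D)$ be the maximum, over $i$, of the number of edges with exactly one side among $1,\dots,i$. Then $H(D_0)$ is the height of the tree. Also $H(D_h)\le4H(D_{h-1})$, because an initial segment of the new tour is bounded by at most four corners of the old tour. Hence $H(D_h)=O_{\mathbb P}(\sqrt m)$.

The number of vertices of $D_h$ discovered by corner $i$ is $i/2+O(H(D_h)+h+1)$. So, conditionally on the past, the positions of each gluing triple are asymptotically independent and uniform. By Skorokhod's representation theorem, we may assume that the contour and all the triples converge almost surely to the data defining $\mathcal K_g$.

The passage from $D_g$ to $\widetilde D$ inserts $O(1)$ sides. Hence the marked corner of vertex $y$, and the whole path of token $y$, have position $y/n+o(1)$, uniformly in $y$.

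Consider an edge $(a\,b)$ of $\widetilde D$ with pivot $a$. It contributes $(a/n,b/n)$ to $K_n^\downarrow$ and $(a/n,\pi_a^{-1}(b)/n)$ to $K_n^\uparrow$. The token $\pi_a^{-1}(b)$ sits at $b$ when the letters of pivot $a$ start to act. It therefore traverses a side from $b$ to $a$.

**Every limit point lies in $\mathcal K_g$.** An edge of an added tree gives points within $o(1)$ of the diagonal. For any other edge, $a$ is a vertex of $D_g$, and both coordinates of both points are within $o(1)$ of positions of corners of $a$. For $K_n^\uparrow$ this follows from the preceding paragraph. For $K_n^\downarrow$, the marked corner of $b$ is within $O(1)$ sides of a corner of $a$, including when $b=b_e$.

Positions of two corners of one vertex of $D_0$ can only converge to a pair $s\sim t$. In particular, all corners of a glued vertex of $D_0$ converge to the corresponding cut point, so the $3g$ glued vertices are eventually distinct. By (8), the pairs of corners of an unglued vertex of $D_g$ accumulate only on $\widehat{\mathcal K}_g$. The corners of a merged vertex accumulate on the three junctions (7), whose pairs also lie in $\widehat{\mathcal K}_g$.

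**Every point of $\mathcal K_g$ is approximated.** By density, it suffices to treat the pair $\{\Psi(s),\Psi(t)\}$ for an excursion interval $(s,t)$. Take $\delta>0$ so small that the windows $[s,s+\delta]$ and $[t-\delta,t]$ are disjoint and contain no cut point. Choose
$$\mathbf e(s)<h_1<h_2<\min_{[s+\delta,t-\delta]}\mathbf e .$$
In $D_0$, consider the ancestral line of the vertex visited at time $(s+t)/2$, and on it the vertices of rescaled height in $[h_1,h_2]$. For large $m$, each of these has all its corners in the two windows, and at least one corner in each.

One of them has a child to the left of the line. Otherwise the contour would rise by order $\sqrt m$ in $O(\sqrt m)$ steps, contradicting its convergence to a continuous function. Likewise, one of them has a child to the right. So, for either window, we can find such a vertex $y$ and a child $y'$ whose whole subtree is toured inside that window.

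Choose the window whose image under $\Psi$ comes second. Both windows are translated rigidly when we pass to $D_g$. So $yy'$ is still a non-special edge, and the first corner of $y$ lies in the image of the other window. In both $K_n^\downarrow$ and $K_n^\uparrow$, this edge gives a point whose coordinates are within $\delta+o(1)$ of $\Psi(s)\wedge\Psi(t)$ and $\Psi(s)\vee\Psi(t)$. ∎

**Proof of Theorem 1.** Propositions 6 and 9 give joint convergence of the point sets and the profile. Apply Skorokhod's representation theorem, then Lemmas 4 and 8. ∎

## 5. A Boltzmann model

### 5.1 An inequality for the Weingarten function

**Lemma 10.** Let $\sigma\in S_m$ have cycle lengths $\ell_1,\dots,\ell_k$, and let $x>0$ satisfy $(m-1)x<1$. Then
$$\omega(m)\le W(\sigma)\le\sum_P\prod_{B\in P}\omega\Big(\sum_{i\in B}\ell_i\Big),$$
where $P$ runs over the set partitions of $\{1,\dots,k\}$.

*Proof.* We use the link with inverse Wishart moments, which goes back to Graczyk, Letac and Massam [9]. Put $N=1/x$, and let $\xi_1,\dots,\xi_d>0$ have density proportional to
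$$\prod_{i<j}(\xi_i-\xi_j)^2\prod_i\xi_i^Ne^{-\xi_i}.$$
For a partition $\lambda$ with $|\lambda|\le m\le d$, the Schur function is $s_\lambda(1/\xi)=\det(\xi_i^{\,j-1-\lambda_j})/\det(\xi_i^{\,j-1})$.

Set $z_j=N+j-\lambda_j$, which is positive since $N>m-1$. By Andréief's identity, the unnormalised integral of $s_\lambda(1/\xi)$ is
$$d!\det\big(\Gamma(z_j+i-1)\big)_{i,j}=d!\prod_j\Gamma(z_j)\prod_{i<j}(z_j-z_i).$$
Divide by the same expression for $\lambda=\varnothing$ and use Weyl's dimension formula. This gives
$$\mathbb E\,s_\lambda(1/\xi)=s_\lambda(1^d)\prod_{\square\in\lambda}\frac1{N-\operatorname{ct}(\square)}.$$

Put $y_i=N/(d\xi_i)$ and $p_\ell=\sum_iy_i^\ell$. As $d\to\infty$, we have $d^{-|\lambda|}s_\lambda(1^d)\to\dim\lambda/|\lambda|!$. Frobenius's formula $\prod_ip_{\ell_i}=\sum_\lambda\chi^\lambda(\sigma)s_\lambda$ and (2) yield
$$\mathbb E\prod_ip_{\ell_i}\to W(\sigma),\qquad\mathbb E\,p_\ell\to\omega(\ell)\quad(\ell\le m).$$
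Since the $y_i$ are positive, $\prod_ip_{\ell_i}\ge p_m$. This proves the lower bound.

For the upper bound, expand the product and group its terms by the partition $P$ recording which indices coincide. The $\xi_i$ form an orthogonal polynomial ensemble, so their correlation functions are determinants of positive semidefinite matrices. By Hadamard's inequality, each correlation function is at most the product of the one-point functions. The terms belonging to $P$ therefore have total expectation at most $\prod_{B\in P}\mathbb E\,p_{\sum_{i\in B}\ell_i}$. Let $d\to\infty$. ∎

From now on $0<x<1/(n-1)$ and $\alpha=nx$. Suppose $n=n_1+\dots+n_q$ with $q\le k$ and $n_1$ the largest part. Then
$$\frac{\prod_i\omega(n_i)}{\omega(n)}\le C_k\prod_{i\ge2}f_k(n_i),\qquad f_k(\ell)=x^{-1}\ell^{-3/2}e^{-\alpha^2\ell/k^2}.\tag{9}$$
Indeed, the powers of $x$ and the Catalan numbers contribute at most $C_k\prod_{i\ge2}x^{-1}n_i^{-3/2}$. For $i\ge2$ and $0\le j<n_i$, match the factor of index $j$ in $\omega(n_i)$ with the factor of index $j'=j+n_1+\dots+n_{i-1}$ in $\omega(n)$. Each such pair contributes
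$$\frac{1-j'^2x^2}{1-j^2x^2}\le e^{-n_1^2x^2}\le e^{-\alpha^2/k^2}.$$

### 5.2 Conditioning on the genus

Let $\zeta\in\{c,c^{-1}\}$. The law $\mathbb P_x$ gives each decreasing factorisation of $\zeta$ probability $x^{\text{length}}/\omega(n)$. By (1), its genus $G$ is distributed as a sum of independent geometric variables with ratios $j^2x^2$, $1\le j<n$. Given $g\ge1$, choose $x$ so that
$$g=\mathbb E_xG=\sum_{j<n}\frac{j^2x^2}{1-j^2x^2}.\tag{10}$$
The uniform law in genus $g$ is $\mathbb P=\mathbb P_x(\cdot\mid G=g)$.

The mass function of $G$ is log-concave, being a convolution of log-concave sequences. Jensen's inequality gives $\log\mathbb P_x(G=g)\ge-\operatorname{Ent}(G)$. Adding an independent uniform variable on $[0,1]$ and comparing with a Gaussian gives $\operatorname{Ent}(G)\le\frac12\log\big(2\pi e(\operatorname{Var}G+\frac1{12})\big)$. Hence, for every event $A$,
$$\mathbb P(A)\le C\sqrt{1+\operatorname{Var}G}\ \mathbb P_x(A).\tag{11}$$

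We record three consequences of (10).

- We always have $\operatorname{Var}G\le g/(1-(n-1)^2x^2)\le g(1+g)$.
- If $\alpha\le\frac12$, then $g\le\frac49\alpha^2n$. So $\gamma:=\alpha^2n\ge\frac14\min(g,n)$ in all cases, and $g\ge n$ forces $\alpha>\frac12$.
- If $g=O(n)$, comparison with an integral shows that $\limsup\alpha<1$. In that case
$$g=n\Big(\frac{\operatorname{artanh}\alpha}\alpha-1\Big)+O(1),\qquad\operatorname{Var}G=O(g).\tag{12}$$

## 6. Proof of Theorem 2(a)

Reversing an increasing factorisation of $c$ gives a decreasing factorisation of $c^{-1}$ with the same point set. It is therefore enough to treat decreasing factorisations of $\zeta\in\{c,c^{-1}\}$.

Fix $0<u_1<u_2<u_3<u_4<1$. Let $I$ and $I'$ be the sets of integers in $[u_1n,u_2n]$ and $[u_3n,u_4n]$. Let $Y$ count the $a\in I$ whose block begins with a letter $(a\,b)$, $b\in I'$. Every nonempty open subset of $\Delta$ contains a box $[u_1,u_2]\times[u_3,u_4]$, so it suffices to prove $\mathbb P(Y=0)\to0$. By passing to subsequences, we may treat three ranges separately.

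**Case $g\le n$.** Here $\gamma\ge g/4\to\infty$. Put $\mu=x|I||I'|$. Then $\mu\asymp\alpha n$, so $1/\mu=O(1/\gamma)$. Lemmas 5 and 10 give $\mathbb E_xY\ge\mu$.

Let $a<a'$ lie in $I$ and let $b,b'\in I'$. The permutation $(a\,b)\zeta$ has two cycles. One of them is $[a,b)$ if $\zeta=c$, and $(a,b]$ if $\zeta=c^{-1}$. So $\sigma=(a'\,b')(a\,b)\zeta$ is either an $n$-cycle or has three cycles. In the second case, one cycle has length $\ell=|a-a'|+|b-b'|$, and the other two have length at least $\eta n$ for a fixed $\eta>0$.

The function $f_3$ is decreasing, and $f_3(\eta n)=\eta^{-3/2}\gamma^{-1/2}e^{-\eta\gamma/9}=O(1/\gamma)$. Lemma 10 and (9) thus give
$$W(\sigma)/\omega(n)\le1+C\big(f_3(\ell)+1/\gamma\big).$$
The proportion of quadruples $(a,a',b,b')$ with a given $\ell$ is $O(\ell/n^2)$, and
$$\frac1{n^2}\sum_{\ell\ge1}\ell f_3(\ell)=\frac1{n^2x}\sum_{\ell\ge1}\ell^{-1/2}e^{-\alpha^2\ell/9}\le\frac C{n^2x\alpha}=\frac C\gamma .$$
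By Lemma 5, $\mathbb E_xY(Y-1)\le\mu^2(1+C/\gamma)$. The second moment inequality gives $\mathbb P_x(Y=0)=O(1/\gamma)$. By (11) and (12), $\mathbb P(Y=0)=O(g^{-1/2})$.

**Case $n<g\le n^4$.** Now $\frac12<\alpha\le2$. Let $d=\lfloor n^{1/4}\rfloor$, and let $I_d,I'_d$ be the multiples of $d$ in $I,I'$. Define $Y'\le Y$ as before, using these smaller sets.

Let $v$ be a product of $k$ letters from $I_d\times I_d'$. Then $v^{-1}\zeta$ has at most $k+1$ cycles. Each is a union of cyclic intervals delimited by the entries of these letters, so it has length at least $d$. By Lemma 10 and (9), for fixed $k$,
$$W(v^{-1}\zeta)/\omega(n)=1+O(e^{-c_kd})\qquad\text{for some }c_k>0.$$
By Lemma 5, the factorial moments of $Y'$ of any fixed order agree, up to superpolynomially small errors, with those of a binomial variable with parameters $|I_d|$ and $x|I_d'|$. Its mean is $\mu'\asymp\sqrt n$. Therefore $\mathbb E_x(Y'-\mu')^{20}=O(\mu'^{10})$, and $\mathbb P_x(Y'=0)=O(n^{-5})$. By (11), $\mathbb P(Y=0)=O(1/n)$.

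**Case $g>n^4$.** We use a mixing argument, in the spirit of the treatment of very high genus in [12]. Let $\mathbb Q$ be the law under which $w_2,\dots,w_{n-1}$ are independent, each word $w_a$ having probability proportional to $(n-1)^{-|w_a|}$. Thus $|w_a|$ is geometric with ratio $(n-a)/(n-1)$.

Put $k=r-\sum_{a\ge2}|w_a|$. The law of $(w_2,\dots,w_{n-1})$ under $\mathbb P$ has a density with respect to $\mathbb Q$ proportional to
$$\rho=\mathbf 1_{k\ge0}\,\frac{n!}2\,[\zeta\pi_1^{-1}]\Big(\frac{J_1}{n-1}\Big)^k\le n!.$$
In the regular representation, $J_1/(n-1)$ is symmetric. Its eigenvalues are $1$ on the trivial representation, $-1$ on the sign representation, and otherwise at most $1-1/(n-1)$ in absolute value. Since $\zeta\pi_1^{-1}$ has sign $(-1)^k$, we get $|\rho-1|\le n!\,e^{-n^3}$ whenever $k\ge r/2$.

If $k<r/2$, some block has length at least $n^3$. This has $\mathbb Q$-probability at most $ne^{-n^2}=o(1/n!)$. The two laws are therefore at total variation distance $o(1)$. Finally,
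$$\mathbb Q(Y=0)=\Big(1-\frac{|I'|}{n-1}\Big)^{|I|}\to0.\qquad∎$$

## 7. Proof of Theorem 2(b)

For $\theta=0$, the profile is given by Proposition 6. Let $0<\theta<\infty$. By (12), $\alpha=nx$ converges to the parameter in the definition of $F_\theta$. We work under $\mathbb P_x$ with $\zeta=c$, and put
$$z=\frac{1-\alpha^2}4,\qquad q_a=\frac{1-\alpha}2+x(n-a),\qquad m_a=\frac{q_a}{1-q_a},\qquad T=\lceil\log^2n\rceil .$$
Note that $\sum_\ell\kappa_\ell z^\ell=(1-\alpha)/2$, and that $q_a\le(1+\alpha)/2$ is bounded away from $1$.

**Step 1: lower bounds on moments.** Let $a,a'\le n-T^2$ with $|a-a'|>T^2$, and let $0\le j,j'\le T$. We construct prefixes of the form (4), of lengths $j$ and $j'$, at the pivots $a$ and $a'$. Each step from $d_{i-1}$ to $d_i$ is of one of two kinds.

- A *short step* has $d_i=d_{i-1}+\ell$ with $1\le\ell\le T$.
- A *free step* lands at any point above the pivot and at most $n-T^2$, at distance more than $T^2$ from $a$, from $a'$, and from all earlier landing points of free steps.

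A free step at pivot $a$ has at least $n-a-13T^3$ choices. Each run of short steps stays within $T^2$ to the right of its starting point. So different runs occupy disjoint intervals, and different choices give different words.

By the remark after (4), each short step of length $\ell$ produces an $\ell$-cycle of $v^{-1}c$. Let $\Lambda$ be the total length of these cycles. By (3), the lower bound of Lemma 10, and the inequality $\omega(m-1)/\omega(m)\ge z/x$ for $2\le m\le n$,
$$\frac{W(v^{-1}c)}{\omega(n)}\ge\frac{\omega(n-\Lambda)}{\omega(n)}\prod_{\text{short}}\omega(\ell)\ge\prod_{\text{short}}x^{-1}\kappa_\ell z^\ell .$$
Apply Lemma 5 and sum over all choices. This gives
$$\mathbb P_x(|w_a|\ge j,\ |w_{a'}|\ge j')\ge\tilde q_a^{\,j}\,\tilde q_{a'}^{\,j'},\qquad\tilde q_a=\sum_{\ell\le T}\kappa_\ell z^\ell+x(n-a-13T^3)_+ .$$
Here $\tilde q_a=q_a-O(T^3/n)$. The geometric tails beyond $T$ are $o(1/n)$. Summing over $j$ and $j'$ therefore gives
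$$\mathbb E_x|w_a|\ge m_a-O(T^3/n),\qquad\mathbb E_x|w_a||w_{a'}|\ge m_am_{a'}-O(T^3/n).\tag{13}$$

**Step 2: concentration.** Fix $s\in[0,1]$. Let $Z=R_n(s)$, and let $Z'$ be the number of remaining letters. Let $\bar m$ and $\bar m'$ be the sums of $m_a$ over the corresponding sets of pivots. Comparison with an integral gives
$$\bar m=n\Big(\frac1\alpha\log\frac{1+\alpha}{1+\alpha-2\alpha s}-s\Big)+O(1).\tag{14}$$
By the case $s=1$ of (14), together with (12),
$$\bar m+\bar m'=n+2g+O(1)=\mathbb E_x(Z+Z')+O(1).$$

The bounds (13) exclude only $O(T^2)$ indices and $O(nT^2)$ pairs, and the $m_a$ are bounded. Hence
$$\mathbb E_xZ\ge\bar m-O(T^3),\qquad\mathbb E_xZ'\ge\bar m'-O(T^3),\qquad\mathbb E_xZZ'\ge\bar m\bar m'-O(nT^3).$$
Since we know the sum of the two means, the first two bounds are equalities up to $O(T^3)$. It follows that $\operatorname{Cov}(Z,Z')\ge-O(nT^3)$, and so
$$\operatorname{Var}Z+\operatorname{Var}Z'=4\operatorname{Var}G-2\operatorname{Cov}(Z,Z')=O(nT^3).$$
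Chebyshev's inequality and (11) give $\mathbb P(|R_n(s)-\bar m|>\varepsilon n)=O(T^3/\sqrt n)$. By (14), $R_n(s)/r\to F_\theta(s)$ in probability. Monotonicity in $s$ makes the convergence uniform.

**Step 3: the processes.** Let $0\le\theta<\infty$. Part (a) and Lemma 4(1), applied with $K=\Delta$ along almost surely convergent subsequences, give $J_1$ convergence of $L^{n,\downarrow}$ to $\operatorname{Seg}\circ F_\theta^{-1}$. This limit is continuous, so the convergence is uniform.

For the increasing process, fix $t>0$ and choose $\delta>0$ with $1-F_\theta(1-\delta)<t$. With probability tending to one, all letters with pivot at most $\delta n$ appear by time $t$. By (a), their chords approximate every chord issuing from $1$. The chords issuing from $1$ cover $\mathbb D$. ∎

## 8. Proof of Theorem 2(c)

Here $n=o(r)$, and the argument applies to both orders. We use a potential built from Catalan weights on cycles; such weights are also used to bound Weingarten functions in [5, 14]. Fix $\varepsilon>0$ and set
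$$\phi(\ell)=\varepsilon n\,\kappa_\ell4^{-\ell},\qquad\Phi(\sigma)=\prod_{\text{cycles }\mathcal C\text{ of }\sigma}\big(1+\phi(|\mathcal C|)\big).$$
We claim that for every $\sigma\in S_n$, every $a$, and every set $B$ not containing $a$,
$$\sum_{b\in B}\Phi((a\,b)\sigma)\le(|B|+2\varepsilon n)\,\Phi(\sigma).\tag{15}$$
Merging two cycles does not increase $\Phi$, because $\phi$ is nonincreasing. Splitting the cycle of $a$, of length $\ell$, into lengths $j$ and $\ell-j$ multiplies $\Phi$ by at most
$$1+\phi(j)+\phi(\ell-j)+\frac{\phi(j)\phi(\ell-j)}{\phi(\ell)}.$$
Each $j$ arises from exactly one $b$. Moreover $\sum_{j\ge1}\phi(j)=\varepsilon n/2$ and $\sum_{0<j<\ell}\phi(j)\phi(\ell-j)=\varepsilon n\,\phi(\ell)$ for $\ell\ge2$. This proves (15).

A factorisation satisfies $\tau_1\cdots\tau_rc=\mathrm{id}$. Iterating (15), the number of factorisations with prescribed pivots and with $b_i\in B_i$ for all $i$ is at most
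$$\frac{\Phi(c)}{\Phi(\mathrm{id})}\prod_{i=1}^r(|B_i|+2\varepsilon n)\le e^{o(r)}\,n^{2g}\prod_{i=1}^r\Big(\frac{|B_i|}n+2\varepsilon\Big).$$
Here we used $\Phi(c)\le1+\varepsilon n$ and $\Phi(\mathrm{id})\ge(\varepsilon n/4)^n$.

There are at most $\binom{r+n}n=e^{o(r)}$ monotone pivot sequences. By (1), $M_g(n)\ge(n-1)^{2g}=e^{-o(r)}n^{2g}$. Consider an event which, given the pivots, confines the $b_i$ at $\delta r$ or more prescribed indices to prescribed sets of size at most $(1-\delta)n$. For $\varepsilon$ small enough in terms of $\delta$, its probability is at most
$$e^{o(r)}(1+2\varepsilon)^r(1-\delta+2\varepsilon)^{\delta r}\to0.\tag{16}$$

A pivot above $(1-s)n$ leaves fewer than $sn$ choices for $b_i$. So (16) gives $R_n(s)/r\to0$ for each $s<1$.

Now fix $0<t<1$ and consider the indices $i\in[tr/2,tr]$. By what we have just proved, their pivots are uniformly $o(n)$ in probability, in either order. By (16), their values $b_i/n$ meet any fixed subinterval of $[0,1]$ of positive length, with probability tending to one. Their chords therefore approximate every chord issuing from $1$, and $L_t^n\to\mathbb D$. The case $t=1$ follows by monotonicity. ∎
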